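\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dP}{\mathbf P}
\newcommand{\dQ}{\mathbf Q}
\newcommand{\dR}{\mathbf R}
\newcommand{\hP}{\hat{\mathbf P}}
\newcommand{\hQ}{\hat{\mathbf Q}}
\newcommand{\hR}{\hat{\mathbf R}}
\newcommand{\hk}{\hat\kappa}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\I}{\mathrm I}
\newcommand{\J}{\mathrm J}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathfrak L}
\newcommand{\G}{\mathsf G}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

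\begin{document}
\title{Entropy Decay for Superstable Gibbs Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a modified Log-Sobolev inequality, with a constant independent of the volume, for Gibbs point processes with superstable pair potentials such as the Lennard-Jones potential. The Papangelou intensity may be attractive, unbounded, and of infinite range. The inequality holds in an explicit range of activities which contains the Procacci--Yuhjtman range for the Mayer series and whose dependence on the stability constant is optimal. It yields exponential entropy decay for the birth-and-death dynamics, a non-local Talagrand inequality, and an inequality for the specific relative entropy. In place of a curvature bound, the proof uses a one-sided HWI inequality that holds for every stable potential at every activity.
\end{abstract}
\maketitle
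\tableofcontents

\section{Introduction}
Erbar, Huesmann, and Stange \cite{EHS} obtained Log-Sobolev and Talagrand inequalities for Papangelou point processes from a lower bound on the entropic curvature. Like the earlier entropy inequalities for interacting point processes, theirs require a bounded Papangelou intensity. This excludes the standard model of a real gas: in the Lennard-Jones gas, $n$ particles can raise the birth rate next to them by a factor $e^{cn}$. We treat Ruelle's class of superstable potentials, without assuming repulsion, finite range, or local stability. For an explicit range of activities we prove
\begin{itemize}
\item a modified Log-Sobolev inequality with a volume-independent constant, and its counterpart for stationary point processes;
\item exponential decay of the relative entropy along the birth-and-death dynamics; and
\item the Talagrand inequality for the non-local transport distance of \cite{EHS}.
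\end{itemize}

\subsection{Main Results}
\subsubsection{Setting}
Let $\Lambda\subset\R^d$ be a bounded Borel set and $\Gamma_\Lambda$ the space of its finite subsets. We write $+$ and $-$ for adding and removing points, $|\xi|$ for the number of points, and $\dd\xi=\sum_n\frac1{n!}\dd x_1\cdots\dd x_n$ for the Lebesgue--Poisson measure. For an even measurable potential $\phi:\R^d\to\R\cup\{\infty\}$, which includes the inverse temperature, set
\[
U(\xi)=\sum_{\{x,y\}\subset\xi}\phi(x-y),\qquad W(\xi,\eta)=\sum_{x\in\xi,\,y\in\eta}\phi(x-y).
\]
The Gibbs measure with activity $z>0$ and its Papangelou intensity are
\[
\dR^\Lambda(\dd\xi)=Z_\Lambda^{-1}z^{|\xi|}e^{-U(\xi)}\dd\xi,\qquad\kappa(\xi,x)=ze^{-W(x,\xi)}.
\]
For a mesh size $\ell>0$, the \emph{cells} are the cubes $\ell(i+[0,1)^d)$, $i\in\Z^d$, and $n_i(\xi)$ is the number of points in cell $i$. Let $\phi_\pm$ be the positive and negative parts of $\phi$ and $C_\pm=\int(1-e^{-\phi_\pm(x)})\dd x$. Our assumptions are those of Ruelle \cite{Ru70}, together with a mild continuity requirement.
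\begin{itemize}
\item[$(\mathbf{SS})$] There are $A>0$, $B'\ge0$ with $U(\xi)\ge\sum_i(An_i(\xi)^2-B'n_i(\xi))$ for all finite $\xi$.
\item[$(\mathbf{R})$] $C_+<\infty$, and $\phi_-$ is a.e.\ continuous and bounded by a radially decreasing integrable function.
\end{itemize}
If $(\mathbf{SS})$ holds for one mesh size, it holds for all. It implies \emph{stability}: $U(\xi)\ge-B|\xi|$, where $B\ge0$ denotes the least such constant. In particular $\phi\ge-2B$. The activity threshold is
\[
z_*:=\frac1{C_++C_-}\exp\Big(-B-\frac{C_-}{C_++C_-}\Big).
\]

\subsubsection{Functional Inequalities}
Let $\Psi(a,b)=a\log\frac ab-a+b$ and $\Phi(a,b)=(a-b)\log\frac ab$. For a point process $\dR$ on $\Lambda$ and $\dP=f\dR$, define $\Ent(\dP|\dR)=\int f\log f\,\dd\dR$ and
\[
\I(\dP|\dR)=\int\sum_{x\in\xi}\Phi(f(\xi),f(\xi-x))\,\dR(\dd\xi),\qquad
\J(\dP|\dR)=\int\sum_{x\in\xi}\Psi(f(\xi),f(\xi-x))\,\dR(\dd\xi).
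\]
All three are infinite if $\dP\not\ll\dR$. Here $\I$ is the modified Fisher information, and $\J\le\I$ is the one-sided version that appears in Wu's inequality for the Poisson process \cite{Wu00}. In the next four theorems we assume $(\mathbf{SS})$, $(\mathbf R)$, and $z<z_*$.

\begin{thm}[Modified Log-Sobolev inequality]\label{t:lsi}
There is a constant $C=C(\phi,z)<\infty$ such that, for all bounded Borel sets $\Lambda$ and all probability measures $\dP$ on $\Gamma_\Lambda$,
\begin{equation}\label{e:lsi}
\Ent(\dP|\dR^\Lambda)\le C\,\J(\dP|\dR^\Lambda)\le C\,\I(\dP|\dR^\Lambda).
\end{equation}
\end{thm}

Let $(\mathrm S_t^*)_{t\ge0}$ be the dual semigroup of the dynamics in $\Lambda$ with birth rate $\kappa$ and death rate $1$.

\begin{thm}[Entropy decay]\label{t:decay}
For all $\dP\ll\dR^\Lambda$ and $t\ge0$,
\[
\Ent(\mathrm S_t^*\dP|\dR^\Lambda)\le e^{-t/C}\Ent(\dP|\dR^\Lambda).
\]
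In particular $\|\mathrm S_t^*\delta_\emptyset-\dR^\Lambda\|_{\mathrm{TV}}^2\le\frac12ze^B|\Lambda|e^{-t/C}$, so the dynamics started from the empty configuration mixes in time $O(\log|\Lambda|)$.
\end{thm}

The squared non-local transport distance $\mathcal W^2(\dP_0,\dP_1)$ of \cite{EHS} is the infimum of
\[
\int_0^1\iint\frac{u_s(\xi,x)^2}{\theta(f_s(\xi),f_s(\xi+x))}\,\kappa(\xi,x)\,\dd x\,\dR^\Lambda(\dd\xi)\,\dd s,
\]
with $\theta$ the logarithmic mean. It is taken over continuous curves $\dP_s=f_s\dR^\Lambda$ and integrable fluxes $u_s$ with $\frac{\dd}{\dd s}\int F\dd\dP_s=\iint u_s\,D_xF\,\kappa\,\dd x\,\dd\dR^\Lambda$ for bounded $F$, where $D_xF(\xi)=F(\xi+x)-F(\xi)$.

\begin{thm}[Talagrand inequality]\label{t:tal}
For all $\dP\ll\dR^\Lambda$, we have $\mathcal W^2(\dP,\dR^\Lambda)\le4C\,\Ent(\dP|\dR^\Lambda)$.
\end{thm}

For stationary point processes, let $\mathcal E(\dP|\dR)$ and $\mathcal I(\dP|\dR)$ be the lower limits of $n^{-d}\Ent(\dP_{|\Lambda_n}|\dR_{|\Lambda_n})$ and $n^{-d}\I(\dP_{|\Lambda_n}|\dR_{|\Lambda_n})$, where $\Lambda_n=[-n/2,n/2]^d$.

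\begin{thm}[Stationary measures]\label{t:stat}
As $\Lambda\uparrow\R^d$, the measures $\dR^\Lambda$ converge, in total variation on every bounded window, to a stationary point process $\dR$. Every stationary $\dP$ satisfies $\mathcal E(\dP|\dR)\le C\,\mathcal I(\dP|\dR)$.
\end{thm}

For $\phi\ge0$, the condition $z<z_*=1/C_+$ is the Dobrushin condition of \cite{DPP13,EHS}. In general $z_*$ exceeds $e^{-B-1}/(C_++C_-)$, the bound of Procacci and Yuhjtman \cite{PY17} for the radius of convergence of the Mayer series. For the Lennard-Jones potential $\phi(x)=\beta(|x|^{-12}-2|x|^{-6})$ in $\R^3$ we have $B=\beta B_1$, $C_+=O(1)$, and $C_-=O(\sqrt\beta)$. The theorems therefore apply at every temperature, and for large $\beta$ they cover chemical potentials $\beta^{-1}\log z$ up to $-B_1-O(\beta^{-1}\log\beta)$. The ground state energy per particle $-B_1$ is where condensation is expected at low temperature, see \cite{Ja12}. Indeed, the factor $e^{-B}$ in $z_*$ cannot be improved.

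\begin{prop}[Optimality]\label{p:sharp}
Let $d=2$, and let $\phi$ equal $\infty$ for $|x|<1$, $-\beta$ for $1\le|x|\le1.1$, and $0$ otherwise. Then $z_*>e^{-B}/11$. If $\beta$ is large and $z\ge510e^{-B}$, there is no $C$ with $\Ent(\cdot|\dR^\Lambda)\le C\,\I(\cdot|\dR^\Lambda)$ for all $\Lambda$.
\end{prop}

The first ingredient of the proof needs no smallness at all. Write $\dQ\preceq\dP$ if there is a coupling of $\xi\sim\dP$ and $\eta\sim\dQ$ with $\eta\subset\xi$. Its cost $\mathcal T(\dP,\dQ)=\E|\xi|-\E|\eta|$ does not depend on the coupling. A density is \emph{regular} if it is bounded away from $0$ and $\infty$.

\begin{thm}[One-sided HWI inequality]\label{t:hwi}
Let $\phi$ be any stable potential and $z>0$ arbitrary. If $\dP$ has a regular density with respect to $\dR^\Lambda$ and $\dQ\preceq\dP$, then
\[
\Ent(\dP|\dR^\Lambda)\le\Ent(\dQ|\dR^\Lambda)+\J(\dP|\dR^\Lambda)+(B+1)\,\mathcal T(\dP,\dQ).
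\]
\end{thm}

\begin{rem}
We do not prove a curvature bound or an evolution variational inequality for these potentials. The constant $C$ is not optimized, and the results concern empty boundary conditions. Uniformity over all boundary conditions cannot be expected, since an attracting boundary configuration can make the effective activity arbitrarily large.
\end{rem}

\subsubsection{Connection to the Literature}
For the Poisson process, \eqref{e:lsi} is due to Wu \cite{Wu00}, and the non-local transport geometry was developed in \cite{DHS24,HS25}. Dai Pra and Posta \cite{DPP13} proved entropy decay for non-negative pair potentials. Their method was applied to the area interaction in \cite{JKSZ}, and \cite{EHS} strengthened it to a curvature bound for repulsive intensities of finite range. For superstable potentials, Steenbeck \cite{St26} showed that a modified Log-Sobolev inequality would imply uniqueness of the tempered stationary Gibbs measure. To our knowledge, no volume-uniform entropy inequality was available for a short-range potential that is not locally stable.

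Spectral gaps for non-negative potentials go back to \cite{BCC02,KL05}, and have recently been studied well beyond the Dobrushin regime \cite{KVZ26,GJMPPS}. The case of potentials with a negative part was raised in \cite{FKL}. A special class of them was treated in \cite{KKO13}, and mixing for locally stable ones in \cite{BGP24}. Linearizing \eqref{e:lsi} gives a uniform spectral gap. A gap alone does not control extensive quantities such as the specific entropy.

Several of our tools adapt known ideas. Convexity of the entropy of product measures along Schr\"odinger bridges at zero temperature was established by Samson \cite{Sa20}, following \cite{Le13,Hi14,GRST}. Step 1 in the proof of Theorem~\ref{t:hwi} is a Poisson version of it; the additional point is that stability controls the energy along the same coupling. The droplets are Fortuin--Kasteleyn clusters of the attraction, in the spirit of \cite{ES88,GH96}, and their Dobrushin condition is of the type used in \cite{FFG}. Passing to log-Lipschitz densities in order to compare entropy inequalities is an idea of Tikhomirov and Youssef \cite{TY22}, see also \cite{STY}. Their Lipschitz constants depend on the finite chain and are not available in the continuum, so we use a different, variational regularization.

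\subsection{Proof Idea}
We first represent the attraction by random bonds. The connected clusters, called \emph{droplets}, form a purely repulsive point process, which satisfies a Dobrushin condition for $z<z_*$. This gives an entropy inequality for a dynamics in which whole droplets are born and die. It remains to pass to single particles. Paths cannot be used for this directly, because $\Psi$ and $\Phi$ satisfy no triangle inequality, not even up to a constant.

\subsubsection{Reduction to a Quadratic Form}
Given $\dP=f\dR^\Lambda$, we delete droplets in an optimal way, so that the new density grows by at most a bounded factor when a droplet is added. A maximum principle bounds the entropy of the new measure and the number of deleted particles by the droplet Dirichlet form of $\sqrt f$ (Section~\ref{s:reg}). Theorem~\ref{t:hwi} controls the entropy lost in the deletion (Section~\ref{s:hwi}).

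\subsubsection{From Droplets to Particles}
Quadratic forms can be compared by paths. However, a droplet of $N$ particles carries the weight $N$, so we need of order $N$ different ways to start dismantling it. We show that every droplet contains either enough particles of high energy or many bounded pieces that are weakly attached to the rest (Section~\ref{s:comp}). Only this step uses superstability and the geometry of $\R^d$.

\section{Preliminaries}
We fix $\Lambda$ and write $\dR=\dR^\Lambda$, except in the proof of Theorem~\ref{t:stat}.

\subsection{Point Processes and Entropy}
For $F\ge0$, the Lebesgue--Poisson measure over any diffuse measure satisfies
\begin{equation}\label{e:minlos}
\int\sum_{\eta\subset\xi}F(\eta,\xi-\eta)\,\dd\xi=\iint F(\eta,\zeta)\,\dd\eta\,\dd\zeta.
\end{equation}
The function $\Psi$, extended to $[0,\infty)^2$ by lower semicontinuity, is convex and $1$-homogeneous. We have $\Phi(a,b)=\Psi(a,b)+\Psi(b,a)$, and $\log t\le t-1$ gives
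\begin{equation}\label{e:psi}
(\sqrt a-\sqrt b)^2\le\Psi(a,b)\le(a-b)^2/b.
\end{equation}
The \emph{truncations} of a density $f$ are the regular densities $f^n=c_n((f\wedge n)\vee n^{-1})$, where $c_n\to1$ normalizes. They converge to $f$ in $L^1$, and their entropies converge. Since $\Psi$ decreases when one argument moves towards the other, truncation increases $\J$ and $\I$ by at most the factor $c_n$. It therefore suffices to prove inequalities like \eqref{e:lsi} for regular densities.

Wu's inequality \cite[Theorem 1.1]{Wu00} states that $\Ent(\cdot|\mathbf{Poi})\le\J(\cdot|\mathbf{Poi})$ for a Poisson process. It extends from positive to non-negative densities by truncation. Applied to $\mathbf{Poi}(\dd\zeta)=e^{-|\Lambda|}\dd\zeta$, it says that every probability density $\nu$ with respect to $\dd\zeta$ satisfies
\begin{equation}\label{e:wu}
\int\nu\log\nu\,\dd\zeta\le\int\nu(\zeta)\sum_{x\in\zeta}\Big(\log\frac{\nu(\zeta)}{\nu(\zeta-x)}-1\Big)\dd\zeta.
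\end{equation}

\subsection{Droplets}
Let $v_{ij}=v(i-j)$ be the supremum of $\phi_-(x-y)$ over $x$ in cell $i$ and $y$ in cell $j$. By $(\mathbf R)$, $\|v\|:=\sum_kv(k)<\infty$. Set $V(\xi,\eta)=\sum_{i\ne j}v_{ij}n_i(\xi)n_j(\eta)$ and
\[
1-K(\xi,\eta)=\begin{cases}e^{-W(\xi,\eta)-V(\xi,\eta)}&\text{if $\xi$ and $\eta$ occupy no common cell,}\\0&\text{otherwise.}\end{cases}
\]
This is the product of the numbers $1-K(x,y)\in[0,1]$ over $x\in\xi$, $y\in\eta$. Hence $0\le K\le1$ and $K(\xi,\eta)\le\sum_{x,y}K(x,y)$.

Given $\xi$, let $\mathbb P_\xi$ be the law of the random graph $\G$ on the occupied cells in which the edges $ij$ are present independently with probability $1-e^{-v_{ij}n_in_j}$. Let $c(\xi)$ be the probability that $\G$ is connected. The components of $\G$ split $\xi$ into \emph{droplets}. On $Y=\Gamma_\Lambda\setminus\{\emptyset\}$ define
\[
w(\dd\gamma)=z^{|\gamma|}e^{-U(\gamma)}c(\gamma)\,\dd\gamma.
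\]
By stability, all moments of $|\gamma|$ under $w$ are finite. For a finite set $\omega\subset Y$, let $\#\omega$ be its cardinality and $[\omega]$ the union of its elements.

Let $\hR$ be the law of the set $\omega$ of droplets when $\xi\sim\dR$; thus $[\omega]\sim\dR$. If $\xi=\gamma_1+\dots+\gamma_k$ and the parts occupy disjoint sets of cells, they are the droplets with probability $\prod_ac(\gamma_a)\prod_{a<b}e^{-V(\gamma_a,\gamma_b)}$. By \eqref{e:minlos}, $\hR$ therefore has density $Z_\Lambda^{-1}\prod_{\{\gamma,\gamma'\}\subset\omega}(1-K(\gamma,\gamma'))$ with respect to the Lebesgue--Poisson measure over $w$. So $\hR$ is repulsive, and it satisfies the GNZ equation
\begin{equation}\label{e:gnz}
\int\sum^{\ne}_{\gamma_1,\dots,\gamma_k\in\omega}F\Big(\omega-\sum_a\gamma_a,\gamma_1,\dots,\gamma_k\Big)\hR(\dd\omega)=\iint F\,\hk(\omega;\gamma_1,\dots,\gamma_k)\,\dd w^{\otimes k}\,\hR(\dd\omega).
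\end{equation}
Here $\hk\le1$ is the product of $1-K$ over all pairs in $\omega\cup\{\gamma_1,\dots,\gamma_k\}$ that contain some $\gamma_a$.

With integrals over all of $\R^d$, set
\[
C_+^\ell=\sup_x\int K(x,y)\,\dd y,\qquad
M_\delta=\sup_x\int(|\zeta|+1)(ze^\delta)^{|\zeta|+1}e^{-U(\zeta+x)}c(\zeta+x)\,\dd\zeta.
\]
The smallness of $z$ enters only through the following condition.
\begin{itemize}
\item[$(\mathbf D)$] For some $\ell>0$ and $\delta\in(0,1]$, we have $\eps:=C_+^\ell M_0<1$ and $M_\delta<\infty$.
\end{itemize}
Since $C_+^\ell\ge\ell^d$, it implies $\ell^dM_0<1$. By \eqref{e:minlos}, for $h\ge0$ and $t\in\{0,\delta\}$,
\begin{equation}\label{e:mom}
\int|\gamma|e^{t|\gamma|}\sum_{x\in\gamma}h(x)\,w(\dd\gamma)\le M_t\int h(x)\,\dd x.
\end{equation}
In particular, the droplets satisfy the weighted Dobrushin condition
\begin{equation}\label{e:dob}
\int K(\gamma,\gamma')|\gamma'|\,w(\dd\gamma')\le\eps|\gamma|,\qquad\gamma\in Y.
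\end{equation}

\begin{lem}\label{l:D}
Under $(\mathbf{SS})$ and $(\mathbf R)$, condition $(\mathbf D)$ holds for all $z<z_*$.
\end{lem}
\begin{proof}
Join two particles in cells $i\ne j$ independently with probability $1-e^{-v_{ij}}$, and two particles in the same cell with probability $1$. This graph is connected with probability $c(\gamma)$. The integral of the joining probability over one endpoint is $C_-^\ell=\ell^d(1+\sum_{k\ne0}(1-e^{-v(k)}))$. A union bound over the $n^{n-2}$ spanning trees and stability give
\[
M_\delta\le\frac1{C_-^\ell}\sum_{n\ge1}\frac{n^n}{n!}\big(ze^{B+\delta}C_-^\ell\big)^n.
\]
Recall that $\sum_{n\ge1}\frac{n^n}{n!}(qe^{-q})^n=\frac q{1-q}$ for $0\le q<1$. Taking $q=C_-^\ell/(C_+^\ell+C_-^\ell)$, we see that $(\mathbf D)$ holds as soon as $ze^B(C_+^\ell+C_-^\ell)<e^{-q}$.

Let $\phi_-^\ell(u)=\sup\{\phi_-(u'):|u'-u|_\infty<2\ell\}$. By $(\mathbf R)$ and dominated convergence, $\phi_-^\ell\to\phi_-$ in $L^1$ as $\ell\to0$. For $x,y$ in cells $i\ne j$ we have $\phi_-(x-y)\le v_{ij}\le\phi^\ell_-(x-y)$. Hence $C_\pm^\ell\to C_\pm$, and the claim follows for small $\ell$.
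\end{proof}

\section{Functional Inequalities for Superstable Gases}
By Lemma~\ref{l:D}, Theorem~\ref{t:lsi} is a special case of the following result.

\begin{thm}\label{t:main}
Under $(\mathbf{SS})$, $(\mathbf R)$, and $(\mathbf D)$, inequality \eqref{e:lsi} holds with a constant independent of $\Lambda$.
\end{thm}

We first derive the consequences. They hold under the same three assumptions.

\subsection{Entropy Decay, Transport, and Stationary Measures}
\begin{proof}[Proof of Theorem~\ref{t:decay}]
The total jump rate $q(\xi)=|\xi|+\int_\Lambda\kappa(\xi,x)\dd x$ is finite, and $\int q\,\dd\dR=2\int|\xi|\,\dd\dR<\infty$. So the dynamics is a reversible jump process which does not explode from $\dR$-a.e.\ starting point, and $\mathrm S_t^*(f\dR)=f_t\dR$ with $f_t=\mathrm S_tf$. If $f$ is regular, so is $f_t$, and $|\partial_tf_t|\le2\|f\|_\infty q$. We may thus differentiate under the integral:
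\begin{equation}\label{e:debruijn}
\tfrac{\dd}{\dd t}\Ent(f_t\dR|\dR)=-\I(f_t\dR|\dR)\le-C^{-1}\Ent(f_t\dR|\dR).
\end{equation}
For general $f$, use the truncations, the $L^1$-contractivity of $\mathrm S_t$, and lower semicontinuity of the entropy. The last claim follows from Pinsker's inequality and $\Ent(\delta_\emptyset|\dR)=\log Z_\Lambda\le ze^B|\Lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tal}]
We follow the heat flow argument of Otto and Villani \cite{OV00}. Let $\dP=f\dR$ have finite entropy and put $I_t=\I(f_t\dR|\dR)$. Then
\begin{equation}\label{e:expI}
\int_0^\infty e^{t/(2C)}I_t\,\dd t\le2\Ent(\dP|\dR).
\end{equation}
For regular $f$ this follows from \eqref{e:debruijn} by integration by parts, and in general from Fatou's lemma.

The curve $f_t$ and the flux $u_t=-D_xf_t$ solve the continuity equation. This is clear for regular $f$. For general $f$, note that $|\xi|$ has all exponential moments under $\dR$. So for densities of bounded entropy, convergence in $L^1(\dR)$ implies convergence in $L^1((1+|\xi|)\dR)$. Thus $f^n_t(\xi+x)\to f_t(\xi+x)$ in $L^1(\kappa\,\dd x\,\dd\dR\,\dd t)$ on bounded time intervals. The functions $f_t^n(\xi)$ are uniformly integrable for the same measure, by \eqref{e:expI} and the bound $b\le ma+2\Phi(a,b)/\log m$ for $m\ge2$. Hence the fluxes converge in $L^1$.

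By the same remark, $t\mapsto f_t$ is continuous in $L^1((1+|\xi|)\dR)$ on $[0,\infty]$, with $f_\infty=1$. The flux is integrable over $[0,\infty)$ because $|a-b|\le\sqrt{2a\Phi(a,b)}+2\Phi(a,b)$. The action of $(f_t,u_t)$ per unit time is $I_t$. After the time change $s=1-e^{-t/(2C)}$, the total action is $2C\int_0^\infty e^{t/(2C)}I_t\,\dd t$, and \eqref{e:expI} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stat}]
Here $w$ is defined on all finite subsets of $\R^d$; \eqref{e:mom} and \eqref{e:dob} remain valid. Let $\Lambda,\Lambda'\supset\Lambda_n$. Consider the two birth-and-death processes of droplets in $\Lambda$ and $\Lambda'$, with birth rates $\hk\,w$ and death rate $1$. Take a stationary version of their basic coupling.

A droplet present in only one process dies at rate $1$, and such droplets are created at the absolute difference of the two birth rates. Their intensity is therefore $h\,w$ with $h\le1$ and
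\[
h\le h_n+\mathcal Kh,\qquad h_n(\gamma)=\ind_{\{\gamma\not\subset\Lambda_n\}},\qquad\mathcal Kh(\gamma)=\int K(\gamma,\gamma')h(\gamma')\,w(\dd\gamma').
\]
By \eqref{e:dob}, $\mathcal K^k1(\gamma)\le\eps^k|\gamma|$, so $h\le\sum_{k\ge0}\mathcal K^kh_n$. For a bounded window $\Delta$, \eqref{e:mom} gives $\int_{\gamma\cap\Delta\ne\emptyset}|\gamma|\,\dd w\le M_0|\Delta|$. By dominated convergence,
\[
\|\dR^\Lambda_{|\Delta}-\dR^{\Lambda'}_{|\Delta}\|_{\mathrm{TV}}\le\sum_{k\ge0}\int_{\gamma\cap\Delta\ne\emptyset}\mathcal K^kh_n\,\dd w\longrightarrow0\qquad(n\to\infty).
\]
So the limit $\dR$ exists. It does not depend on the exhausting sequence, and hence is stationary.

By \eqref{e:gnz} and \eqref{e:mom}, $\int|\xi\cap\Delta|^2\dd\dR^\Lambda\le M_0|\Delta|+(M_0|\Delta|)^2$. For a regular $f$ depending only on $\xi\cap\Delta$, both sides of \eqref{e:lsi} therefore converge after normalization. By truncation, $\Ent(\cdot|\dR_{|\Delta})\le C\,\I(\cdot|\dR_{|\Delta})$. Take $\Delta=\Lambda_n$ and divide by $n^d$.
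\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
Two points of the annulus $1\le|x|\le1.1$ at distance at least $1$ span an angle larger than $54^\circ>360^\circ/7$. So each particle interacts with at most six others, and the triangular lattice shows $B=3\beta$. Since $C_++C_-<4$, we get $z_*>e^{-B}/11$.

Let $\Lambda$ be a union of discs of area $a\le\pi/1600$, centered at the sites of a large rhombus in the triangular lattice of spacing $1.05$. The occupation numbers form the nearest-neighbor lattice gas with attraction $\beta$ and fugacity $za$. This is an Ising model, whose field vanishes for $za=e^{-3\beta}$. For large $\beta$, its limiting pressure is not differentiable in $\log a$ at that point, by the Peierls argument. If $z\ge510e^{-B}$, the point lies in the interior of the admissible range of $a$.

Linearizing $\Ent\le C\,\I$ would give $\mathrm{Var}|\xi|\le2C\,\E|\xi|$. The finite-volume pressures would then have second derivatives in $\log a$ between $0$ and $2C$, and their limit would be differentiable.
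\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
For bounded functions $g$ of particle configurations and $G$ of droplet configurations, define
\begin{align*}
\DD(g)&=\int\sum_{x\in\xi}(g(\xi)-g(\xi-x))^2\,\dR(\dd\xi),\\
\hat\DD(G)&=\iint|\gamma|\,(G(\omega+\gamma)-G(\omega))^2\,\hk(\omega;\gamma)\,w(\dd\gamma)\hR(\dd\omega).
\end{align*}
The following two results are proved in Sections~\ref{s:reg} and~\ref{s:comp}.

\begin{prop}\label{p:reg}
Assume \eqref{e:dob} with $\eps<1$, and let $\hP=F\hR$ with $F$ regular. There are a measure $\hQ$ and a coupling of $\omega\sim\hP$ and $\omega'\sim\hQ$ with $\omega'\subset\omega$ such that
\[
\Ent(\hQ|\hR)\le\frac9{(1-\eps)^3}\hat\DD(\sqrt F),\qquad\E\sum_{\gamma\in\omega-\omega'}|\gamma|\le\frac2{1-\eps}\hat\DD(\sqrt F).
\]
\end{prop}

\begin{prop}\label{p:comp}
Under $(\mathbf{SS})$, $(\mathbf R)$, and $(\mathbf D)$, there is a constant $C_0$ independent of $\Lambda$ such that $\hat\DD(g([\cdot]))\le C_0\DD(g)$ for all bounded measurable $g$.
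\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\dP=f\dR$ with $f$ regular. Apply Proposition~\ref{p:reg} to $F(\omega)=f([\omega])$, so that $[\omega]\sim\dP$, and let $\dQ$ be the law of $[\omega']$. Then $\dQ\preceq\dP$ and $\mathcal T(\dP,\dQ)=\E\sum_{\gamma\in\omega-\omega'}|\gamma|$. Relative entropy decreases under the map $[\cdot]$, so $\Ent(\dQ|\dR)\le\Ent(\hQ|\hR)$. Theorem~\ref{t:hwi} and the two propositions give
\[
\Ent(\dP|\dR)\le\J(\dP|\dR)+\Big(\frac9{(1-\eps)^3}+\frac{2(B+1)}{1-\eps}\Big)C_0\,\DD(\sqrt f).
\]
Finally, $\DD(\sqrt f)\le\J(\dP|\dR)$ by \eqref{e:psi}.
\end{proof}

\section{The One-Sided HWI Inequality}\label{s:hwi}
\begin{proof}[Proof of Theorem~\ref{t:hwi}]
Let $r$, $p=fr$, and $q$ be the densities of $\dR$, $\dP$, and $\dQ$ with respect to $\dd\xi$. We work on $\{U<\infty\}$, which is closed under taking subsets. By stability, $\sum_{\{x,y\}\subset\xi}|\phi(x-y)|\le U(\xi)+2B|\xi|^2$ is $\dP$-integrable. By \eqref{e:minlos}, every $\dQ\preceq\dP$ has a density with $q(\eta)\le\int p(\eta+\zeta)\dd\zeta$. Since $W(\zeta,\eta)\ge-2B|\zeta||\eta|$, it follows that
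\[
q(\eta)\le c^{1+|\eta|},\qquad\log\frac{q(\eta)}{r(\eta)}\le c\,e^{2B|\eta|},
\]
with $c$ depending on $\Lambda$ and $f$ but not on $\dQ$. Hence all entropies below are finite. Moreover, by dominated convergence, $\Ent(\dQ|\dR)$ and $\mathcal T(\dP,\dQ)$ are continuous in total variation on $\{\dQ\preceq\dP\}$.

\emph{Step 1: the entropy along a coupling of product form.}
Let $h>0$ be measurable and $\Sigma(\xi)=\sum_{\eta\subset\xi}h(\eta)$. Draw $\xi\sim\dP$, then draw $\eta\subset\xi$ with probability $k(\eta|\xi)=h(\eta)/\Sigma(\xi)$, and put $\zeta=\xi-\eta$. Let $\dQ_h$, with density $q_h$, be the law of $\eta$. We claim that
\begin{equation}\label{e:tangent}
\E[\log p(\xi)-\log q_h(\eta)]\le\E\sum_{x\in\zeta}\log\frac{p(\xi)}{p(\xi-x)}.
\end{equation}
By \eqref{e:minlos}, the conditional density of $\zeta$ given $\eta$ is $\nu_\eta(\zeta)=p(\xi)k(\eta|\xi)/q_h(\eta)$. The left side of \eqref{e:tangent} thus equals $\E\log\nu_\eta(\zeta)-\E\log k(\eta|\xi)$. Given $\xi$, a point $x\in\xi$ belongs to $\zeta$ with probability $\pi_x=\Sigma(\xi-x)/\Sigma(\xi)$. Therefore
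\[
\frac{\nu_\eta(\zeta)}{\nu_\eta(\zeta-x)}=\frac{p(\xi)}{p(\xi-x)}\,\pi_x,\qquad x\in\zeta,
\]
and \eqref{e:wu} gives
\[
\E\log\nu_\eta(\zeta)\le\E\sum_{x\in\zeta}\log\frac{p(\xi)}{p(\xi-x)}+\E\sum_{x\in\xi}(\pi_x\log\pi_x-\pi_x).
\]
Subadditivity of the Shannon entropy and $-(1-\pi)\log(1-\pi)\le\pi$ give
\[
-\E\log k(\eta|\xi)\le\E\sum_{x\in\xi}(-\pi_x\log\pi_x+\pi_x).
\]
Adding the two bounds proves \eqref{e:tangent}.

\emph{Step 2: the energy.}
The sum $\sum_{x\in\zeta}W(x,\xi-x)$ counts each pair inside $\zeta$ twice, so
\[
\log r(\xi)-\log r(\eta)=\sum_{x\in\zeta}\log\frac{r(\xi)}{r(\xi-x)}+U(\zeta).
\]
Subtract this from \eqref{e:tangent} and use $U(\zeta)\ge-B|\zeta|$. Since $\log\frac ab\le\Psi(a,b)/a+1$ and $\Psi\ge0$, we obtain
\[
\Ent(\dP|\dR)-\Ent(\dQ_h|\dR)\le\E\sum_{x\in\zeta}\log\frac{f(\xi)}{f(\xi-x)}+B\,\E|\zeta|\le\J(\dP|\dR)+(B+1)\E|\zeta|.
\]
This is the assertion for $\dQ=\dQ_h$.

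\emph{Step 3: approximation.}
It remains to approximate a given $\dQ\preceq\dP$ by measures $\dQ_h$ in total variation. Replacing $\dQ$ by $(1-t)\dQ+t\dP$, we may assume $q>0$. We use iterative proportional fitting \cite{Cs75}: let $h_0=1$ and $h_{n+1}=h_nq/q_{h_n}$. Let $\Pi_n$ be the coupling of Step 1 for $h_n$, and $\Pi$ any coupling of $\dP$ and $\dQ$ with $\eta\subset\xi$. Since $\Pi_0$ picks $\eta$ uniformly, $\Ent(\Pi|\Pi_0)\le\E|\xi|\log2<\infty$.

The measure $\Pi_{n+1}$ arises from $\Pi_n$ in two steps. First the $\eta$-marginal is replaced by $\dQ$, and then the $\xi$-marginal by $\dP$, each time keeping the conditional law of the other variable. The chain rule gives $\Ent(\Pi|\Pi_{n+1})\le\Ent(\Pi|\Pi_n)-\Ent(\dQ|\dQ_{h_n})$. Hence $\Ent(\dQ|\dQ_{h_n})\to0$, and Pinsker's inequality completes the proof.
\end{proof}

\section{Regularization of the Droplet Process}\label{s:reg}
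This section proves Proposition~\ref{p:reg}. The form $\hat\DD$ belongs to the generator
\[
\LL F(\omega)=\sum_{\gamma\in\omega}|\gamma|(F(\omega-\gamma)-F(\omega))+\int|\gamma|\,\hk(\omega;\gamma)(F(\omega+\gamma)-F(\omega))\,w(\dd\gamma).
\]
Its total birth rate is bounded and its death rates are at least $1$. The process is therefore non-explosive, returns to the empty state, and converges to its reversible measure $\hR$.

\subsection{An Entropy Inequality for Droplets}
The next lemma is a weighted, one-sided variant of the Bochner argument in \cite{DPP13}.

\begin{lem}\label{l:wu}
For every regular density $F$,
\[
(1-\eps)\Ent(F\hR|\hR)\le\hat\J(F):=\iint|\gamma|\,\Psi(F(\omega+\gamma),F(\omega))\,\hk(\omega;\gamma)\,w(\dd\gamma)\hR(\dd\omega).
\]
\end{lem}
\begin{proof}
We first check that
\begin{equation}\label{e:two}
-2(u-1)(u'-1)\le\Phi(u,1)+\Phi(u',1),\qquad u,u'>0.
\end{equation}
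Only the case $u=1+a$, $u'=1-b$ with $a,b>0$ needs proof. By $\log(1+a)\ge\frac{2a}{2+a}$, $-\log(1-b)\ge\frac{2b}{2-b}$, and the Cauchy--Schwarz inequality, the right side is at least $\frac{2a^2}{2+a}+\frac{2b^2}{2-b}\ge\frac12(a+b)^2\ge2ab$.

Now let $F$ evolve by $\partial_tF=\LL F$. It keeps its bounds, and $|\LL F(\omega)|\le c(1+|[\omega]|)$, so we may differentiate under the integrals. Fix $\gamma$, and write $F_\gamma=F(\cdot+\gamma)$, $u_\gamma=F_\gamma/F$, and $\hk_\gamma=\hk(\cdot;\gamma)$. Let $\LL^\gamma$ be the generator with $w$ replaced by $(1-K(\gamma,\cdot))w$. It leaves the measure $\hk_\gamma\hR$ invariant, and
\[
(\LL F)(\cdot+\gamma)=\LL^\gamma F_\gamma+|\gamma|(F-F_\gamma),\qquad
\LL F=\LL^\gamma F+\int|\gamma'|K(\gamma,\gamma')\hk_{\gamma'}(F_{\gamma'}-F)\,w(\dd\gamma').
\]
The partial derivatives of $\Psi$ at $(F_\gamma,F)$ are $\log u_\gamma$ and $1-u_\gamma$. By convexity,
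\[
\log u_\gamma\,\LL^\gamma F_\gamma+(1-u_\gamma)\LL^\gamma F\le\LL^\gamma\Psi(F_\gamma,F),
\]
and the right side has integral zero against $\hk_\gamma\hR$. Consequently,
\begin{align*}
\frac{\dd}{\dd t}\hat\J(F)\le{}&-\int F\int|\gamma|^2\hk_\gamma\Phi(u_\gamma,1)\,\dd w\,\dd\hR\\
&-\int F\iint|\gamma||\gamma'|K(\gamma,\gamma')\hk_\gamma\hk_{\gamma'}(u_\gamma-1)(u_{\gamma'}-1)\,\dd w\,\dd w\,\dd\hR.
\end{align*}
Apply \eqref{e:two}, symmetry, $\hk_{\gamma'}\le1$, and \eqref{e:dob} to the second line. Since $|\gamma|\ge1$, we get
\[
\frac{\dd}{\dd t}\hat\J(F)\le-(1-\eps)\iint|\gamma|\hk_\gamma\Phi(F_\gamma,F)\,\dd w\,\dd\hR=(1-\eps)\frac{\dd}{\dd t}\Ent(F\hR|\hR).
\]
The entropy tends to $0$ as $t\to\infty$ and $\hat\J\ge0$, so integration in $t$ proves the lemma.
\end{proof}

\subsection{Optimal Deletion}
\begin{lem}\label{l:proj}
Let $\lambda>1$ and let $\hP=F\hR$ with $F$ regular. There are a regular density $\psi^2$, with $\psi>0$, and a coupling of $\omega\sim\hP$ and $\omega'\sim\hQ:=\psi^2\hR$ with $\omega'\subset\omega$ such that
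\begin{itemize}
\item[$(i)$] $\psi(\sigma+\gamma)\le\lambda\psi(\sigma)$ for all droplet configurations $\sigma$ and all $\gamma$;
\item[$(ii)$] $\psi(\omega)=\lambda^{\#(\omega-\omega')}\psi(\omega')$ almost surely.
\end{itemize}
\end{lem}
\begin{proof}
A coupling is given by a kernel $k(\omega'|\omega)\in[0,1]$. These kernels form a closed, bounded, convex subset of $L^2$ of the finite measure $\hP(\dd\omega)\sum_{\omega'\subset\omega}\delta_{\omega'}$. By \eqref{e:gnz} and $\hk\le1$,
\begin{equation}\label{e:sub}
\int\sum_{\sigma\subset\omega}h(\sigma)\,\hR(\dd\omega)\le e^{w(Y)}\int h\,\dd\hR,\qquad h\ge0.
\end{equation}
So the law of $\omega'$ has a density $G_k\le e^{w(Y)}\|F\|_\infty$, which is linear in $k$. The functional
\[
k\mapsto\Ent(G_k\hR|\hR)+2\log\lambda\cdot\E_k\#(\omega-\omega')
\]
is convex and norm continuous, hence has a minimizer $k$. Put $G=G_k$ and $\Theta(\omega,\sigma)=G(\sigma)\lambda^{2\#(\omega-\sigma)}$. Differentiate along the segment from $k$ to another kernel $k'$; the difference quotients are monotone by convexity. This gives $\E_{k'}\log\Theta(\omega,\omega')\ge\E_k\log\Theta(\omega,\omega')$, and the right side is finite. Let $k'$ select a minimizer of $\Theta(\omega,\cdot)$ among the subsets of $\omega$. It follows that, almost surely under $k$,
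\begin{equation}\label{e:min}
\Theta(\omega,\omega')=\tilde G(\omega):=\min_{\sigma\subset\omega}\Theta(\omega,\sigma).
\end{equation}

In particular $G(\omega')\le G(\omega)$. With $m=\inf F$, this gives
\[
\int_{\{G<m\}}G\,\dd\hR\ge\hP(G<m)\ge m\,\hR(G<m),
\]
so $G\ge m$ a.e. By \eqref{e:sub}, changing $G$ on a null set does not affect \eqref{e:min}. We may thus assume that the upper and lower bounds on $G$ hold everywhere. Then $\tilde G$ has the same bounds, and $\psi=\tilde G^{1/2}$ satisfies $(i)$ by construction. Comparing $\omega'$ with its own subsets in \eqref{e:min} shows $\tilde G(\omega')=G(\omega')$ almost surely. Hence $\tilde G=G$ a.e., and \eqref{e:min} becomes $(ii)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reg}]
Apply Lemma~\ref{l:proj} with $\lambda=2/(1-\eps)$, and set
\[
\Xi(\omega)=-\frac{\LL\psi(\omega)}{\psi(\omega)}=\sum_{\gamma\in\omega}|\gamma|\Big(1-\frac{\psi(\omega-\gamma)}{\psi(\omega)}\Big)+\int|\gamma|\,\hk(\omega;\gamma)\Big(1-\frac{\psi(\omega+\gamma)}{\psi(\omega)}\Big)w(\dd\gamma).
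\]
For $t>0$ we have $(\sqrt a-\sqrt b)^2\ge a(1-t^{-1})+b(1-t)$, with equality if $t^2=a/b$. Taking $t=\psi(\omega+\gamma)/\psi(\omega)$ and using \eqref{e:gnz} gives the Donsker--Varadhan bound
\begin{equation}\label{e:dv}
\hat\DD(\sqrt F)\ge\int\Xi\,\dd\hP,\qquad\hat\DD(\psi)=\int\Xi\,\dd\hQ.
\end{equation}
We compare $\Xi$ at a coupled pair $\omega'\subset\omega$. Properties $(i)$ and $(ii)$ give
\[
\frac{\psi(\omega-\gamma)}{\psi(\omega)}\le\begin{cases}\psi(\omega'-\gamma)/\psi(\omega'),&\gamma\in\omega',\\1/\lambda,&\gamma\in\omega-\omega',\end{cases}
\qquad\frac{\psi(\omega+\gamma)}{\psi(\omega)}\le\frac{\psi(\omega'+\gamma)}{\psi(\omega')}.
\]
Moreover $1-\psi(\omega'+\gamma)/\psi(\omega')\le1$, and by repulsion
\[
0\le\hk(\omega';\gamma)-\hk(\omega;\gamma)\le\sum_{\gamma'\in\omega-\omega'}K(\gamma,\gamma').
\]
Together with \eqref{e:dob}, these bounds yield $\Xi(\omega)-\Xi(\omega')\ge(1-\lambda^{-1}-\eps)\sum_{\gamma\in\omega-\omega'}|\gamma|$. By \eqref{e:dv},
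\[
\hat\DD(\psi)+\frac{1-\eps}2\,\E\sum_{\gamma\in\omega-\omega'}|\gamma|\le\hat\DD(\sqrt F).
\]
Finally, $(i)$ and \eqref{e:psi} give $\hat\J(\psi^2)\le(1+\lambda)^2\hat\DD(\psi)$. The entropy bound now follows from Lemma~\ref{l:wu}.
\end{proof}

\section{Comparison of Dirichlet Forms}\label{s:comp}
This section proves Proposition~\ref{p:comp}. No constant below depends on $\Lambda$ or $g$. Write $\nabla(\omega,\gamma)=g([\omega]+\gamma)-g([\omega])$, and for a function $X(\omega,\gamma,\G)$ put
\[
\langle X\rangle=\iint\sum_{\G\text{ connected}}\mathbb P_\gamma(\G)\,X(\omega,\gamma,\G)\,\hk(\omega;\gamma)\,z^{|\gamma|}e^{-U(\gamma)}\,\dd\gamma\,\hR(\dd\omega).
\]
We must bound the finite quantity $\HH:=\hat\DD(g([\cdot]))=\langle|\gamma|\nabla^2\rangle$, where $\nabla=\nabla(\omega,\gamma)$. For every finite connected graph $\G$ on cells, fix a root and a spanning tree, and let $\deg(i)$ be the degree of $i$ in that tree. Unless another configuration is indicated, $n_i=n_i(\gamma)$.

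\subsection{Removing a Particle}
Fix $E_0\ge1$ with $2z\ell^dE_0e^{-E_0}\le\frac14$. A constant $E_1\ge E_0$ will be chosen later. For a particle $x\in\gamma$ in a cell $i$ with $n_i\ge2$, set
\[
\mathsf e(x)=W(x,\gamma-x)-\frac{2\deg(i)}{n_i},\qquad\mu(x)=\min\{\mathsf e(x),E_1\}\,\ind_{\{\mathsf e(x)\ge E_0\}}.
\]
If $x$ is alone in its cell, set $\mu(x)=0$.

\begin{lem}\label{l:particle}
We have $\big\langle\sum_{x\in\gamma}\mu(x)\nabla^2\big\rangle\le2E_1\DD(g)+\frac14\HH$.
\end{lem}
\begin{proof}
With $\xi=[\omega]+\gamma$, we have $\nabla^2\le2(g(\xi)-g(\xi-x))^2+2\nabla(\omega,\gamma-x)^2$. By \eqref{e:gnz}, the first term contributes at most $2E_1\DD(g)$. For the second, $e^{-2/n}\le1-1/n$ for $n\ge2$ gives
\[
\mu(x)e^{-W(x,\gamma-x)}\le E_0e^{-E_0}(1-1/n_i)^{\deg(i)}.
\]
A graph with law $\mathbb P_{\gamma-x}$ is obtained from $\G$ by retaining the edges at $i$ independently. By concavity of $t\mapsto1-e^{-t}$, each is retained with probability at least $1-1/n_i$. The result is connected if the spanning tree survives. Hence
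\[
\sum_{\G\text{ connected}}\mathbb P_\gamma(\G)(1-1/n_i)^{\deg(i)}\le c(\gamma-x).
\]
Substitute $\gamma=\gamma'+x$ by \eqref{e:minlos} and use $\hk(\omega;\gamma)\le\hk(\omega;\gamma')$. The point $x$ ranges over the cells occupied by $\gamma'$, whose volume is at most $\ell^d|\gamma'|$. So the second term contributes at most $2z\ell^dE_0e^{-E_0}\HH$.
\end{proof}

\subsection{Removing a Piece}
Partition $\Z^d$ into \emph{boxes} of $L^d$ cells, with a uniformly random shift $s$ of the partition. Let $v_{ij}^s=v_{ij}$ if $i$ and $j$ lie in different boxes, and $v^s_{ij}=0$ otherwise. Then
\[
\sum_j\E_sv^s_{ij}\le\eta_L:=\sum_kv(k)\min\{1,|k|_1/L\},\qquad\lim_{L\to\infty}\eta_L=0.
\]
For a configuration $T$ inside one box and any $\gamma'$, put
\[
a(T,\gamma')=\sum_{i,j}v_{ij}^sn_i(T)n_j(\gamma'),\qquad\partial(T)=\sum_{i,j}v_{ij}^sn_i(T).
\]

Deleting the edges of $\G$ between different boxes splits $\gamma$ into \emph{pieces}. If $T\ne\gamma$ is a piece, deleting the cells of $T$ from $\G$ splits $\gamma-T$ into the \emph{fragments} of $T$. One fragment is called the \emph{parent}: the one containing the root, or an arbitrarily fixed one if the root lies in $T$. The others are the \emph{children}. In each child we fix a cell adjacent to $T$ in $\G$, called its \emph{port}.

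Each cell is a port for at most one piece. Indeed, if $j$ is a port for $T$, then every path from the root to $j$ meets $T$. Suppose the same holds for $T'\ne T$, and take such a path which, say, meets $T$ first. From there we can continue inside $T$ and then step to $j$. This avoids $T'$, a contradiction.

Let $\tau=\delta/6$ and $n_*=8/\tau$. A constant $N_*$ will be chosen later. A piece $T$ is \emph{good} if
\begin{alignat*}{2}
&\text{(G1)}\quad|T|\le N_*,&\qquad&\text{(G2)}\quad n_*\partial(T)\le\tau|T|,\\
&\text{(G3)}\quad a(T,\gamma)\le\tau|T|,&&\text{(G4)}\quad\textstyle\sum_{j\text{ port for }T}\log_+(n_j/n_*)\le\tau|T|.
\end{alignat*}

\begin{lem}\label{l:piece}
There is a constant $C(L,N_*)$ such that
\[
\E_s\Big\langle\sum_{T\text{ good}}|T|\,\nabla^2\Big\rangle\le C(L,N_*)\DD(g)+2n_*\ell^dM_\delta\,\eta_L\,\HH.
\]
\end{lem}
\begin{proof}
\emph{Step 1: the weight of a decomposition.}
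Fix $s$. Let $\gamma=T+\gamma_0+\dots+\gamma_k$, where the parts occupy disjoint sets of cells and $T$ lies in one box. We bound the $\mathbb P_\gamma$-probability that $T$ is a good piece with parent $\gamma_0$ and children $\gamma_1,\dots,\gamma_k$. This requires (G1)--(G3) and the following four independent events.
\begin{itemize}
\item Each part is connected. This has probability $c(T)\prod_bc(\gamma_b)$.
\item No edge joins two of the $\gamma_b$, and no edge inside the box joins $T$ to some $\gamma_b$. This has probability $\exp(a(T,\gamma)-\sum V)$, where $V$ is summed over all pairs of parts.
\item Some edge leaving the box joins $T$ to $\gamma_0$. This has probability at most $a(T,\gamma_0)$.
\item Edges leaving the box join $T$ to cells $j_b$ of $\gamma_b$, $1\le b\le k$, with $\prod_bn_{j_b}\le e^{\tau|T|}n_*^k$. By a union bound, this has probability at most $e^{\tau|T|}\prod_{b\ge1}\bar a(T,\gamma_b)$, where
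\[
\bar a(T,\gamma')=n_*\sum_{i,j}v_{ij}^sn_i(T)\ind_{\{n_j(\gamma')\ge1\}}\le n_*a(T,\gamma').
\]
\end{itemize}
List the children in uniformly random order. By \eqref{e:minlos} and (G3), the measure induced by $\langle\sum_{T\text{ good}}\cdot\rangle$ on the tuples $(\omega,T,\gamma_0,\dots,\gamma_k)$ is at most
\begin{equation}\label{e:weight}
\frac{e^{2\tau|T|}}{k!}\,a(T,\gamma_0)\prod_{b=1}^k\bar a(T,\gamma_b)\;\hk(\omega;T,\gamma_0,\dots,\gamma_k)\,w(\dd T)\prod_{b=0}^kw(\dd\gamma_b)\,\hR(\dd\omega),
\end{equation}
restricted to those $T$ that lie in one box and satisfy (G1) and (G2). For such $T$,
\begin{equation}\label{e:frag}
\sum_{\gamma'\in\omega}\bar a(T,\gamma')\le\tau|T|\quad\hR\text{-a.s.},\qquad\int n_*a(T,\gamma')\,w(\dd\gamma')\le\tau|T|.
\end{equation}
The first bound holds because distinct droplets occupy distinct cells. The second follows from \eqref{e:mom} and $\ell^dM_0<1$.

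Let $\omega_b=\omega\cup\{\gamma_b,\dots,\gamma_k\}$ and $\omega_{k+1}=\omega$. Removing first $T$ and then the fragments in order gives
\begin{equation}\label{e:tele}
\nabla(\omega,\gamma)^2\le2\nabla(\omega_0,T)^2+2(k+1)\sum_{b=0}^k\nabla(\omega_{b+1},\gamma_b)^2.
\end{equation}

\emph{Step 2: the fragments.}
Consider the $b$-th term of the sum in \eqref{e:tele}. In \eqref{e:weight}, discard the factors $1-K$ that involve $T$ or $\gamma_0,\dots,\gamma_{b-1}$, and integrate over these $b$ fragments. Then use \eqref{e:gnz} to turn $\gamma_{b+1},\dots,\gamma_k$, which are all children, into droplets of $\omega$. By \eqref{e:frag}, each of the $k$ fragments other than $\gamma_b$ contributes a factor of at most $\tau|T|$. The fragment $\gamma_b$ keeps a factor of at most $n_*a(T,\gamma_b)$.

Since $\sum_k(k+1)^2t^k/k!\le e^{4t}$ and $6\tau=\delta$, all these terms together contribute at most
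\[
2n_*\iint\nabla(\omega,\gamma')^2\Big(\int|T|e^{\delta|T|}a(T,\gamma')\,w(\dd T)\Big)\hk(\omega;\gamma')\,w(\dd\gamma')\hR(\dd\omega).
\]
By \eqref{e:mom}, the inner integral is at most $\ell^dM_\delta\sum_{i,j}v_{ij}^sn_j(\gamma')$. Its mean over $s$ is at most $\ell^dM_\delta\eta_L|\gamma'|$. This gives the second term in the lemma.

\emph{Step 3: the piece.}
For the first term in \eqref{e:tele}, turn all fragments into droplets of $\omega$ by \eqref{e:gnz}. The children contribute at most $e^{\tau|T|}$ and the parent at most $V(T,[\omega])$. The case $T=\gamma$, with no fragments, adds $1$ to the latter factor. The resulting bound depends on $\omega$ only through $\xi=[\omega]$. Up to a constant depending on $N_*$, it is
\[
\iint(1+V(T,\xi))\,z^{|T|}e^{-U(T)-W(T,\xi)-V(T,\xi)}(g(\xi+T)-g(\xi))^2\,\dd T\,\dR(\dd\xi).
\]
Here $T$ lies in one box, has at most $N_*$ points, and shares no cell with $\xi$.

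Add the points of $T$ to $\xi$ one at a time, starting with a point $x_1$ that maximizes $V(x_1,\xi)$. Then $1+V(T,\xi)\le N_*e^{V(x_1,\xi)}$. Recall that $W(x,\xi)+V(x,\xi)\ge0$ for $x\in T$ and that $\phi\ge-2B$. Hence every intermediate set $S$, with $x_1\in S\subset T$, satisfies
\[
(1+V(T,\xi))e^{-U(T)-W(T,\xi)-V(T,\xi)}\le N_*e^{2BN_*^2}e^{-U(S)-W(S,\xi)}.
\]
Apply the Cauchy--Schwarz inequality along the path and integrate out $T-S$ by \eqref{e:minlos}. Up to a constant depending on $L$ and $N_*$, this leaves
\[
\iint z^{|S|}e^{-U(S)-W(S,\xi)}\sum_{x\in S}(g(\xi+S)-g(\xi+S-x))^2\,\dd S\,\dR(\dd\xi),
\]
where $S$ lies in one box and shares no cell with $\xi$. By \eqref{e:minlos}, this is an integral over $\xi'=\xi+S\sim\dR$ of a sum over $S$. Each such $S$ is the restriction of $\xi'$ to a set of cells in one box, so at most $2^{L^d}$ of them contain a given $x$. The expression is therefore at most $2^{L^d}\DD(g)$.
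\end{proof}

\subsection{Every Droplet Can Be Dismantled}
Superstability is an $\ell^2$ bound on the occupation numbers. We need a version in which a few exceptional particles cause only a small error in $\ell^1$. The localization used here is similar to Sj\"ostrand's proof of Wiener's lemma \cite{Sj95}.

\begin{lem}\label{l:split}
Let $\gamma=\gamma^{\rm c}+\gamma^{\rm h}+\gamma^{\rm s}$ have finite energy, where $\gamma^{\rm s}$ has at most one point in each cell. Then $n(\gamma)=n'+n''$ with non-negative, disjointly supported sequences satisfying
\[
\|n'\|_2^2\le C'\Big(|\gamma|+\sum_{x\in\gamma^{\rm c}}W(x,\gamma-x)_+\Big),\qquad\|n''\|_1\le C'|\gamma^{\rm h}|,
\]
where $C'$ depends only on $\phi$ and $\ell$.
\end{lem}
\begin{proof}
Let $m=n(\gamma^{\rm c})$ and let $r$ be an even integer. For $u\in\Z^d$ put
\[
\chi_i=(1-|i-u|_\infty/r)_+,\qquad\rho(u)^2=\sum_i\chi_i^2m_i^2,
\]
and write $\chi_x=\chi_i$ for $x$ in cell $i$. Retain each $x\in\gamma^{\rm c}$ independently with probability $\chi_x$, and take the expectation in $(\mathbf{SS})$. This gives
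\[
\sum_{\{x,y\}\subset\gamma^{\rm c}}\chi_x\chi_y\phi(x-y)\ge A\rho(u)^2-B'\sum_{x\in\gamma^{\rm c}}\chi_x.
\]
Using $\chi_x^2+\chi_y^2=2\chi_x\chi_y+(\chi_x-\chi_y)^2$, we deduce
\begin{align*}
\sum_{x\in\gamma^{\rm c}}\chi_x^2W(x,\gamma-x)\ge{}&2A\rho(u)^2-(2B'+\|v\|)\sum_{x\in\gamma^{\rm c}}\chi_x\\
&-\sum_i\chi_i^2m_i\,(v*n(\gamma^{\rm h}))_i-\frac12\sum_{i,j}v_{ij}(\chi_i-\chi_j)^2m_im_j.
\end{align*}
Define
\[
\alpha_0(u)^2=\sum_{x\in\gamma^{\rm c}}\chi_x\big(W(x,\gamma-x)_++2B'+\|v\|\big),\qquad\beta_0(u)=\sum_i\chi_i\,(v*n(\gamma^{\rm h}))_i.
\]
The sum involving $\gamma^{\rm h}$ is at most $\rho(u)\beta_0(u)$.

For the last sum, use $(\chi_i-\chi_j)^2\le\min\{1,|i-j|_\infty/r\}(\chi_i+\chi_j)$. The cube of radius $r$ around $u+k$ is covered by the cubes of radius $r/2$ around $u+k+e$, $e\in\{\pm r/2\}^d$. So the Cauchy--Schwarz inequality gives $\sum_i\chi_im_im_{i+k}\le2\rho(u)\sum_e\rho(u+k+e)$. The last sum, with its factor $\frac12$, is thus at most $\rho(u)(b*\rho)(u)$ for a kernel $b\ge0$ with
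\[
\|b\|_1=2^{d+1}\sum_kv(k)\min\{1,|k|_\infty/r\}.
\]
Fix $r$ such that $\|b\|_1\le A$.

We have shown $2A\rho^2\le\alpha_0^2+\rho\,(\beta_0+b*\rho)$, which implies
\[
\rho\le\frac{\alpha_0}{\sqrt{2A}}+\frac{\beta_0}{2A}+\frac{b*\rho}{2A}.
\]
Since $\rho$ is bounded, iteration gives $m\le\rho\le b'*(\alpha_0/\sqrt{2A}+\beta_0/(2A))$ with $\|b'\|_1\le2$. For each $i$, the sum of $\chi_i$ over $u$ is at most $(2r)^d$, which bounds $\|\alpha_0\|_2^2$ and $\|\beta_0\|_1$. Hence $n(\gamma)\le\alpha+\beta$, where
\[
\alpha=n(\gamma^{\rm s})+\frac{b'*\alpha_0}{\sqrt{2A}},\qquad\beta=n(\gamma^{\rm h})+\frac{b'*\beta_0}{2A}
\]
satisfy bounds of the required form by Young's inequality. Take $n'=n(\gamma)\ind_{\{\alpha\ge\beta\}}\le2\alpha$ and $n''=n(\gamma)\ind_{\{\alpha<\beta\}}\le2\beta$.
\end{proof}

\begin{lem}\label{l:dich}
For every sufficiently large $L$ there are $N_*$ and $E_1$ such that, for all $\gamma$ of finite energy and all connected graphs $\G$ on its cells,
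\[
|\gamma|\le\sum_{x\in\gamma}\mu(x)+2\,\E_s\sum_{T\text{ good}}|T|.
\]
\end{lem}
\begin{proof}
Let $N=|\gamma|$. We may assume $\sum_x\mu(x)<N$. Let $\gamma^{\rm s}$ consist of the particles that are alone in their cell, $\gamma^{\rm h}$ of the other particles with $\mathsf e(x)\ge E_1$, and $\gamma^{\rm c}$ of the rest. Then $|\gamma^{\rm h}|\le N/E_1$. For $x\in\gamma^{\rm c}$ in cell $i$, we have $W(x,\gamma-x)_+\le E_0+\mu(x)+2\deg(i)/n_i$. Since $\sum_i\deg(i)\le2N$, the sum over $\gamma^{\rm c}$ is at most $(E_0+5)N$. Lemma~\ref{l:split} gives
\[
n=n'+n'',\qquad\|n'\|_2^2\le C_1N,\qquad\|n''\|_1\le C_1N/E_1,
\]
with $C_1$ independent of $L$, $N_*$, and $E_1$. Put $N_*=64C_1L^d$. For each condition, we bound the expected number of particles in pieces that violate it.

\emph{(G1).} Such a piece has at least half of its particles in cells with $n_i>32C_1$. The number is therefore at most
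\[
2\Big(\frac{\|n'\|_2^2}{32C_1}+\|n''\|_1\Big)\le\frac N{16}+\frac{2C_1N}{E_1}.
\]

\emph{(G2).} The number is at most $\tau^{-1}n_*\E_s\sum_T\partial(T)\le\tau^{-1}n_*\eta_LN$.

\emph{(G3).} It suffices to count pieces that satisfy (G1). For these, the number is at most
\[
\frac1\tau\E_s\sum_{i,j}v^s_{ij}\min\{n_i,N_*\}\,n_j\le\frac{C_1N}\tau\Big(\eta_L+\|v\|\sqrt{N_*/E_1}+\|v\|N_*/E_1\Big).
\]
Here we used $\min\{n_i,N_*\}n_j\le n_i'n_j'+\sqrt{N_*n_i''}\,n_j'+N_*n_j''$ and Young's inequality.

\emph{(G4).} Each cell is a port at most once, so the number is at most $\tau^{-1}\sum_jn_j/n_*=N/8$.

Taking first $L$ and then $E_1$ large makes each of the four bounds at most $N/8$. The good pieces then contain at least $N/2$ particles on average.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:comp}]
Choose $L$ so large that Lemma~\ref{l:dich} applies and $4n_*\ell^dM_\delta\eta_L\le\frac14$, and take $N_*$ and $E_1$ from that lemma. Multiply its inequality by $\nabla^2$ and apply $\langle\cdot\rangle$. Lemmas~\ref{l:particle} and~\ref{l:piece} give
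\[
\HH\le\big(2E_1+2C(L,N_*)\big)\DD(g)+\tfrac12\HH.
\]
Since $\HH<\infty$, the proposition follows.
\end{proof}

\end{document}
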